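\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sI}{\mathsf I}

\title{Channel dichotomies from two partitions of an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oufkir and Berta recently determined the second-order rate at which one
classical channel can be converted into another with non-signalling
assistance. We give a short, self-contained proof of their theorem, with
the same $O(\log n)$ remainder, and of its extension to nonunique
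dispersions. The protocol intersects two partitions of the unit interval.
One is sorted by the likelihoods of the resource, and the other is filled
greedily according to the likelihood ratios of the target. The resulting
box is non-signalling by construction and treats each target input
separately. This removes the comparison theorem for binary experiments,
the averaging over permutations, and the auxiliary messages and channel
code of the original proof. The converse is a change of measure. Apart
from the Berry--Esseen theorem, the asymptotics in both directions need
one uniform tail estimate, which we prove directly.
\end{abstract}

\section{Introduction}
\noindent\textbf{AI disclaimer.} {\it This note was written by an AI system
(Claude). Theorems~\ref{thm:main} and~\ref{thm:general} are due to Oufkir
and Berta. The contribution here is a simpler proof.}

\medskip
A noisy channel can be turned into noiseless bits by coding \cite{shannon},
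and noiseless bits can be turned into a noisy channel by simulation
\cite{bsst,crbt}. Channel interconversion \cite{clmw,oyb} allows noise at
both ends: $n$ uses of a resource $T$ must imitate as many uses of a target
$W$ as possible. To first order, nothing is lost by passing through bits,
and the rate is the ratio of the capacities. Oufkir and Berta \cite{ob}
found the next term under non-signalling assistance. Attaining it requires
a protocol that matches the fluctuations of the two channels. We show that
such a protocol can be written down directly.

\subsection{Overview of main results}
A non-signalling (NS) box $N(x,z\mid s,y)$ takes the target input $s$ from
the sender and returns a resource input $x$. It takes the resource output
$y$ from the receiver and returns a target output $z$. Neither party's
marginal may depend on the other party's input. Let $m^*_{\NS}(n,\epsilon)$
be the largest $m$ for which such a box turns $T^{\otimes n}$ into
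$W^{\otimes m}$, up to total variation distance $\epsilon$ on every input
word. Write $\Phi$ for the standard normal distribution function.

\begin{theorem}[{Oufkir and Berta \cite[Theorem~1.1]{ob}}]
\label{thm:main}
Let $T$ and $W$ be finite channels with capacities $C_T,C_W>0$, each with a
single capacity-achieving dispersion $V_T,V_W>0$. Put $r=C_T/C_W$ and fix
$0<\epsilon<1$. Then
\begin{equation}
 m^*_{\NS}(n,\epsilon)=rn+\frac{d_\epsilon}{C_W}\sqrt n+O(\log n),
 \label{eq:main}
\end{equation}
with
\begin{equation}
 d_\epsilon=\inf_{\epsilon<\eta<1}
 \left\{\sqrt{V_T}\,\Phi^{-1}(\eta)-\sqrt{rV_W}\,\Phi^{-1}(\eta-\epsilon)\right\}.
 \label{eq:coefficient}
\end{equation}
\end{theorem}

Section~\ref{sec:oneshot} proves two one-shot bounds, and
Section~\ref{sec:second} deduces the theorem from them. The same bounds
give the general formula of \cite{ob} for channels with several
capacity-achieving dispersions (Appendix~\ref{app:nonunique}). We assume
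no result of \cite{ob}. The three textbook facts that we use are stated in
Section~\ref{sec:parameters}.

\subsection{Relation to state dichotomies}
Converting a pair of distributions $(p,q)$ into $(p',q')$ means finding a
stochastic map that sends $q$ exactly to $q'$ and $p$ close to $p'$. The
optimal error is known \cite{renes}, and its second-order behaviour has the
form \eqref{eq:coefficient} \cite{lcrtk}. Oufkir and Berta apply this
theory to joint input--output laws. A map obtained in this way respects the
receiver's NS constraint only on average over $y$, and it generates $s$
instead of responding to it. They therefore restrict $s$ to a type class,
average over two permutation groups, and repair the receiver's marginal
with an auxiliary noiseless channel. A second auxiliary message carries the
type, and a channel code on $O(\log n)$ reserved uses of $T$ pays for both.

We instead extract from the resource a variable that is uniform on $[0,1)$
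for \emph{every} fixed $y$. Anything computed from it has a law independent
of $y$, so there is nothing to repair. For each single $s$, what remains is
a conversion of dichotomies on the unit interval, and a greedy rule solves
it accurately enough.

\subsection{From interval partitions to channel protocols}
\paragraph{Converse.}
We feed the protocol an iid capacity-achieving target input. A change of
measure shows that the information density of the simulated channel is
unlikely to exceed a threshold that the information density of the resource
stays well below. The argument uses Markov's inequality at each fixed $z$.
It therefore needs no control of the output law induced by the protocol,
and no symmetrization.

\paragraph{Achievability.}
Fix a resource input law $P$ and a target output law $R$. For each $y$, cut
$[0,1)$ into cells $\sA_{x|y}$ of length $P(x)$. For each $s$, cut it into
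cells $\sB_{z|s}$ of length $R(z)$. The lengths of the intersections,
\[
 N(x,z\mid s,y)=|\sA_{x|y}\cap\sB_{z|s}|,
\]
have marginals $P$ and $R$, so they always form an NS box. We order the
cells $\sA_{x|y}$ by decreasing $T(y\mid x)$. Connecting $T$ then replaces
length by a measure $\mu$ concentrated near $0$, and the receiver sees $z$
with probability $\mu(\sB_{z|s})$. It remains to give the dense part of
$\mu$ to the outputs with the largest ratio $W(z\mid s)/R(z)$.

\subsection{Related work and proof ingredients}
The closest work is \cite{ob}, which contains the only earlier proof known
to us. We keep its route through a Gaussian error profile, its way of
inverting that profile, and its mixtures of iid inputs in
Appendix~\ref{app:nonunique}. For additive channels,
\cite[Appendix~D]{ob} already avoids auxiliary communication by processing
the noise $y-x$. Our point of $[0,1)$ replaces this noise for a general
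channel. It is the randomized pairwise error probability of Elkayam and
Feder \cite{ef}, who use its uniformity at each fixed output in channel
coding and relate it to Matthews' NS linear program \cite{matthews}. The
new step is to use this variable to build an interconversion box. Our
greedy rule is an explicit, slightly lossy substitute for the comparison
theorem in \cite{renes}. Matching two information spectra level by level is
familiar from source simulation \cite{aw}.

The change of measure in the converse follows the information-spectrum
converses of \cite{vh,hn,kv}, and is a threshold form of the data
processing inequality in \cite[Lemma~24]{oyb}. The uniform tail estimate
belongs to the line of \cite{strassen,hayashi,ppv,tt}, where mixtures of
product laws serve as output references, and it corresponds to
\cite[Lemma~B.1]{ob}. That lemma invokes the quadratic decay of mutual
information \cite{ct}. We prove the required decay in a few lines. As in
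Nakibo\u{g}lu and Cheng \cite{nc}, we combine Tops\o e's identity with
Pinsker's inequality. The polyhedral step is an elementary case of
Hoffman's error bound \cite{hoffman}.

\subsection{Conclusion and further questions}
The second-order rate is attained by an explicit box whose receiver
marginal is one fixed law. Our one-shot bounds assume nothing about
dispersions, so they may help with the zero-dispersion cases left open in
\cite{ob}. They lose $O(\log n)$ bits and do not determine a third-order
term. The box is nonlocal in general, and it gives no new protocol for
shared randomness or entanglement assistance.

\section{The conversion task and information parameters}
Alphabets are finite and logarithms are binary. We write $\|\cdot\|$ for
the $\ell^1$ norm, so that
$\TV(p,q)=\frac12\|p-q\|=\sum_b\max\{p(b)-q(b),0\}$. For a channel
$K:\mathcal A\to\mathcal B$, put $K_a=K(\cdot\mid a)$, and let
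$PK=\sum_aP(a)K_a$ be the output law under the input law $P$.

\subsection{Non-signalling boxes}
A conditional distribution $N(x,z\mid s,y)$ is an NS box if its marginals
have the form
\begin{equation}
 \sum_zN(x,z\mid s,y)=N_X(x\mid s),\qquad
 \sum_xN(x,z\mid s,y)=N_Z(z\mid y).
 \label{eq:ns}
\end{equation}
For $T:\mathcal X\to\mathcal Y$ and $W:\mathcal S\to\mathcal Z$, the
simulated channel and the optimal error are
\[
 \widetilde W(z\mid s)=\sum_{x,y}T(y\mid x)N(x,z\mid s,y),\qquad
 e(T\to W)=\min_N\max_s\TV(W_s,\widetilde W_s).
\]
Put $e_{\NS}(n,m)=e(T^{\otimes n}\to W^{\otimes m})$ and
$m^*_{\NS}(n,\epsilon)=\max\{m:e_{\NS}(n,m)\le\epsilon\}$. Freezing the
last target input and summing over the last target output preserves
\eqref{eq:ns}, so $e_{\NS}(n,m)\le e_{\NS}(n,m+1)$.

\subsection{Capacity, dispersion and information tails}
\label{sec:parameters}
Let $D$ denote relative entropy, $I(P,K)=\sum_aP(a)D(K_a\|PK)$ the mutual
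information, and $C_K=\max_PI(P,K)$ the capacity. The maximizers form a
compact convex set $\Pi_K$. We use the following standard facts.
\begin{enumerate}
\item \emph{Capacity conditions} \cite[Section~4.5]{gallager}. Every
$P\in\Pi_K$ has the same output law $Q_K$. For each $a$ we have
$D(K_a\|Q_K)\le C_K$, with equality if $P(a)>0$ for some $P\in\Pi_K$.
\item \emph{Pinsker's inequality.} $D(p\|q)\ge\frac12\|p-q\|^2$.
\item \emph{Berry--Esseen theorem} \cite[Section~XVI.5]{feller}. Let $J$ be
a sum of $k$ independent variables with values in $[-M,M]$, and let
$\Var J=k\sigma^2>0$. For an absolute constant $c_0$ and all real $u$,
\[
 \bigl|\Pr\{J\ge\mathbb EJ+u\sigma\sqrt k\}-\Phi(-u)\bigr|
 \le\frac{c_0M}{\sigma\sqrt k}.
\]
\end{enumerate}
The dispersion of $P\in\Pi_K$ is
\[
 V(P,K)=\sum_aP(a)\Var_{B\sim K_a}\log\frac{K(B\mid a)}{Q_K(B)}.
\]
The conditional means all equal $C_K$, so this is also the unconditional
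variance. It is affine in $P$, and its range over $\Pi_K$ is an interval
$\mathcal V_K=[V_{\min}(K),V_{\max}(K)]$. Theorem~\ref{thm:main} assumes
$\mathcal V_K=\{V_K\}$ for $K=T,W$.

For an input law $P$ and an output law $R$, define the information density
and its tail by
\[
 i_{K,R}(a,b)=\log\frac{K(b\mid a)}{R(b)},\qquad
 G_K(h\mid P,R)=\Pr\{i_{K,R}(A,B)\ge h\},
\]
where $A\sim P$ and $B\sim K_A$. The density is $-\infty$ if
$K(b\mid a)=0$, and $+\infty$ if only $R(b)$ vanishes. We write
$G_K(h\mid a,R)$ when $P$ is the point mass at $a$, and abbreviate
$G_K(h\mid P)=G_K(h\mid P,PK)$. Markov's inequality gives, for every fixed
output $b$ and real $h$,
\begin{equation}
 P\{a:i_{K,PK}(a,b)\ge h\}\le2^{-h}.
 \label{eq:markov}
\end{equation}
If $(PK)(b)=0$, the left side is zero.

\section{Information tails and non-signalling interconversion}
\label{sec:oneshot}
Both bounds in this section compare a tail of the target with a tail of
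the resource. They hold for arbitrary finite channels.

\subsection{Converse: a change of measure}
\begin{proposition}[One-shot converse]
\label{prop:converse}
Let $P$ be a law on $\mathcal S$ and $R$ a law on $\mathcal Y$. There is a
law $P_X$ on $\mathcal X$ such that, for all real $h$ and all $\gamma>0$,
\[
 e(T\to W)\ge G_W(h+\gamma\mid P)-G_T(h\mid P_X,R)-2^{-\gamma}.
\]
\end{proposition}
\begin{proof}
Take an optimal box $N$, and give $(S,X,Y,Z)$ the law
$P(s)T(y\mid x)N(x,z\mid s,y)$. By the first constraint in \eqref{eq:ns},
the pair $(X,Y)$ has law $P_X(x)T(y\mid x)$ with $P_X=PN_X$. The pair
$(S,Z)$ has law $P(s)\widetilde W(z\mid s)$. For
$\Gamma=\{(s,z):i_{W,PW}(s,z)\ge h+\gamma\}$, it follows that
\begin{align*}
 G_W(h+\gamma\mid P)-e(T\to W)&\le\Pr\{(S,Z)\in\Gamma\}\\
 &\le G_T(h\mid P_X,R)+\Pr\{(S,Z)\in\Gamma,\ i_{T,R}(X,Y)<h\}.
\end{align*}
On the last event, $T(y\mid x)\le2^hR(y)$. We insert this bound and sum
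over $x$ using the second constraint in \eqref{eq:ns}. The probability of
that event is then at most
\[
 2^h\sum_{y,z}R(y)N_Z(z\mid y)\,P\{s:(s,z)\in\Gamma\}\le2^{-\gamma},
\]
by \eqref{eq:markov}.
\end{proof}

\subsection{Construction of the box}
\begin{proposition}[One-shot achievability]
\label{prop:direct}
Let $R$ be a law on $\mathcal Z$ that is positive on every output $W$ can
produce. For each $s\in\mathcal S$, let $P_s$ be any law on $\mathcal X$.
Then, for all $\gamma>0$,
\begin{equation}
 e(T\to W)\le\max_s\sup_{h\in\mathbb R}
 \bigl\{G_W(h\mid s,R)-G_T(h+\gamma\mid P_s)\bigr\}+2^{-\gamma}.
 \label{eq:direct}
\end{equation}
\end{proposition}
\begin{proof}
All cells below are finite unions of intervals $[a,b)$, possibly empty, and
$|\cdot|$ denotes length. For each $(s,y)$ we will partition $[0,1)$ into
cells $\sA_{x|s,y}$ of length $P_s(x)$. For each $s$ we will also partition
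it into cells $\sB_{z|s}$ of length $R(z)$. Then
\[
 N(x,z\mid s,y)=|\sA_{x|s,y}\cap\sB_{z|s}|
\]
has marginals $P_s(x)$ and $R(z)$, so it is an NS box. No further condition
links different inputs $s$. We therefore fix $s$ and write the cells as
$\sA_{x|y}$ and $\sB_z$.

\smallskip\noindent\emph{The resource partitions.}
For each $y$, let the $\sA_{x|y}$ be intervals placed from left to right in
order of decreasing $T(y\mid x)$, with ties broken arbitrarily. Then
$\widetilde W(z\mid s)=\mu(\sB_z)$, where $\mu$ is the probability measure
on $[0,\infty)$ with density
\[
 f=\sum_y\sum_xT(y\mid x)\,\mathbf 1_{\sA_{x|y}}.
\]
Each inner sum is a nonincreasing step function, and hence so is $f$. For
each $y$, the intervals with $i_{T,P_sT}(x,y)\ge h+\gamma$ come first. By
\eqref{eq:markov}, they lie in $[0,2^{-h-\gamma})$. Consequently
\begin{equation}
 G_T(h+\gamma\mid P_s)\le\mu\bigl([0,2^{-h-\gamma})\bigr)
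 \le\mu\{f\ge2^h\}+2^{-\gamma}.
 \label{eq:supply}
\end{equation}
The second inequality holds because the part of $[0,2^{-h-\gamma})$ where
$f<2^h$ has $\mu$-mass at most $2^{-\gamma}$.

\smallskip\noindent\emph{The target partition.}
List the support of $W_s$ as $z_1,z_2,\dots$ so that
$h_j=\log\bigl(W_s(z_j)/R(z_j)\bigr)$ is nonincreasing. Then
$\{f\ge2^{h_j}\}=[0,t_j)$ with $0\le t_1\le t_2\le\dots\le1$. Starting at
$0$, lay intervals $\sI_1,\sI_2,\dots$ end to end. Stop $\sI_j$ when
$\mu(\sI_j)=W_s(z_j)$ or when it reaches $t_j$, whichever happens first.
Since $f\ge2^{h_j}$ on $\sI_j$,
\[
 |\sI_j|\le2^{-h_j}W_s(z_j)=R(z_j).
\]
We can therefore share out the rest of $[0,1)$ to obtain a partition with
$\sI_j\subseteq\sB_{z_j}$ and $|\sB_z|=R(z)$ for every $z$.

\smallskip\noindent\emph{The error.}
We have $\TV(W_s,\widetilde W_s)\le\sum_j\bigl(W_s(z_j)-\mu(\sI_j)\bigr)$,
a sum of nonnegative terms. If they all vanish, we are done, because the
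supremum in \eqref{eq:direct} is nonnegative (let $h\to\infty$). Otherwise
let $l$ index the last nonzero term. Then $\sI_l$ stops at $t_l$, so
$\sI_1,\dots,\sI_l$ fill $[0,t_l)$. By \eqref{eq:supply},
\[
 \TV(W_s,\widetilde W_s)
 \le\sum_{j\le l}W_s(z_j)-\mu\{f\ge2^{h_l}\}
 \le G_W(h_l\mid s,R)-G_T(h_l+\gamma\mid P_s)+2^{-\gamma}.\qedhere
\]
\end{proof}

\section{Second-order expansion}
\label{sec:second}
Assume the hypotheses of Theorem~\ref{thm:main}. Put
$d_n=(mC_W-nC_T)/\sqrt n$, $\delta_n=(\log n)/\sqrt n$, and
\[
 \Psi(\xi,d)=\Phi\!\left(\frac{\xi}{\sqrt{V_T}}\right)
 -\Phi\!\left(\frac{\xi-d}{\sqrt{rV_W}}\right),\qquad
 \mathcal E(d)=\sup_{\xi\in\mathbb R}\Psi(\xi,d).
\]
We first recover the error profile of \cite[Proposition~4.1]{ob}.

\begin{proposition}[Error profile]
\label{prop:profile}
Fix $\Lambda<\infty$. Then $e_{\NS}(n,m)=\mathcal E(d_n)+O(\delta_n)$,
uniformly over all $m$ with $|d_n|\le\Lambda$.
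\end{proposition}

Each one-shot bound involves two kinds of tail. One has a chosen input law
and its own output law. The other has an arbitrary input and a chosen
output law. We compare both with
\[
 g_{K,k}(h,v)=\Phi\!\left(\frac{kC_K-h}{\sqrt{kv}}\right).
\]
Let $C_K,V_{\min}(K)>0$. For $P\in\Pi_K$, the information density under
$P^{\otimes k}$ is a sum of bounded iid variables with mean $C_K$ and
variance $V(P,K)$. The Berry--Esseen theorem gives
\begin{equation}
 G_{K^{\otimes k}}(h\mid P^{\otimes k})=g_{K,k}\bigl(h,V(P,K)\bigr)+O(k^{-1/2}),
 \label{eq:iid}
\end{equation}
uniformly in $h$ and $P$. The second kind of tail is covered by the next
lemma, proved in Appendix~\ref{app:tail}.

\begin{lemma}[One reference for all input words]
\label{lem:tail}
Let $C_K,V_{\min}(K)>0$ and $k\ge2$. There is a law $R_{K,k}$, positive on
every word that $K^{\otimes k}$ can produce, with the following property.
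For each input word $a^k$ there is $v(a^k)\in\mathcal V_K$ such that, for
all real $h$,
\[
 G_{K^{\otimes k}}(h\mid a^k,R_{K,k})\le g_{K,k}\bigl(h,v(a^k)\bigr)+O(\delta_k).
\]
The implied constant depends only on $K$.
\end{lemma}

From now on, take $\gamma=\log n$ and write $h=nC_T+\xi\sqrt n$. The
condition $|d_n|\le\Lambda$ gives $m/n=r+O(n^{-1/2})$. Since $\Phi'(u)$ and
$u\Phi'(u)$ are bounded, shifting the argument of $\Phi$ by $O(\delta_n)$
or scaling it by $1+O(\delta_n)$ changes its value by $O(\delta_n)$. Hence,
for $h'\in\{h,h+\gamma\}$,
\begin{equation}
 \begin{aligned}
 g_{T,n}(h',v)&=1-\Phi\bigl(\xi/\sqrt v\bigr)+O(\delta_n),\\
 g_{W,m}(h',w)&=1-\Phi\bigl((\xi-d_n)/\sqrt{rw}\bigr)+O(\delta_n),
 \end{aligned}
 \label{eq:rescale}
\end{equation}
uniformly in $\xi\in\mathbb R$, $v\in\mathcal V_T$ and $w\in\mathcal V_W$.

\subsection{Converse}
Apply Proposition~\ref{prop:converse} to the block channels, with target
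input $P^{\otimes m}$ for some $P\in\Pi_W$ and with $R=R_{T,n}$.
Equation~\eqref{eq:iid} evaluates the target tail. Lemma~\ref{lem:tail},
averaged over $P_X$, bounds the resource tail. By \eqref{eq:rescale},
\[
 e_{\NS}(n,m)\ge\Psi(\xi,d_n)-O(\delta_n)
\]
uniformly in $\xi$. The supremum over $\xi$ gives the lower bound in
Proposition~\ref{prop:profile}.

\subsection{Achievability}
Apply Proposition~\ref{prop:direct} to the block channels, with every $P_s$
equal to $P^{\otimes n}$ for some $P\in\Pi_T$ and with $R=R_{W,m}$. This
time \eqref{eq:iid} evaluates the resource tail, and Lemma~\ref{lem:tail}
bounds the target tail for every input word. By \eqref{eq:rescale},
\[
 e_{\NS}(n,m)\le\sup_\xi\Psi(\xi,d_n)+O(\delta_n).
\]
This completes the proof of Proposition~\ref{prop:profile}.

\subsection{Inversion}
\label{sec:inversion}
Put $\eta=\Phi(\xi/\sqrt{V_T})$. The inequality $\Psi(\xi,d)\le\epsilon$ is
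automatic when $\eta\le\epsilon$. When $\eta>\epsilon$, it says that $d$ is
at most the expression in braces in \eqref{eq:coefficient}. Thus
$\mathcal E(d)\le\epsilon$ if and only if $d\le d_\epsilon$. The number
$d_\epsilon$ is finite, because $\eta>\epsilon$ and
$\eta-\epsilon<1-\epsilon$ in \eqref{eq:coefficient}. The function
$\mathcal E$ is Lipschitz, so $\mathcal E(d_\epsilon)=\epsilon$.

Restrict $d$ to $[d_\epsilon-1,d_\epsilon+1]$. Then $\Psi\le\epsilon/2$ for
all $\xi$ outside a fixed bounded interval. Inside that interval,
$\partial_d\Psi\ge c$ for some $c>0$. For $d\le d'$ in this range and every
$\xi$, we obtain
\begin{equation}
 \Psi(\xi,d)\le\max\bigl\{\epsilon/2,\ \Psi(\xi,d')-c(d'-d)\bigr\}.
 \label{eq:slope}
\end{equation}
Taking suprema gives the same inequality for $\mathcal E$. The choices
$d'=d_\epsilon$ and $d=d_\epsilon$ then show, for small $t>0$, that
\begin{equation}
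 \mathcal E(d_\epsilon-t)\le\epsilon-ct,\qquad
 \mathcal E(d_\epsilon+t)\ge\epsilon+ct.
 \label{eq:crossing}
\end{equation}
The lengths $m_\pm=\lfloor rn+d_\epsilon\sqrt n/C_W\pm H\log n\rfloor$ have
$d_n=d_\epsilon\pm HC_W\delta_n+O(n^{-1/2})$. Use
Proposition~\ref{prop:profile} with $\Lambda=|d_\epsilon|+1$, and choose
the constant $H$ so that $cHC_W$ exceeds its implied constant. For large
$n$, \eqref{eq:crossing} gives
$e_{\NS}(n,m_-)<\epsilon<e_{\NS}(n,m_+)$. By monotonicity in $m$, we
conclude that $m_-\le m^*_{\NS}(n,\epsilon)<m_+$. This proves
Theorem~\ref{thm:main}.\qed

\appendix
\section{Several capacity-achieving dispersions}
\label{app:nonunique}
For $w\in\mathcal V_W$ and a Borel probability measure $\lambda$ on
$\mathcal V_T$, put
\begin{align*}
 \Psi_{\lambda,w}(\xi,d)&=\int\Phi\!\left(\frac{\xi}{\sqrt v}\right)\lambda(dv)
 -\Phi\!\left(\frac{\xi-d}{\sqrt{rw}}\right),\\
 \mathcal E_{\rm gen}(d)&=\sup_w\,\inf_\lambda\,\sup_\xi\Psi_{\lambda,w}(\xi,d).
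\end{align*}

\begin{theorem}[{Oufkir and Berta \cite[Theorem~A.1]{ob}}]
\label{thm:general}
Suppose that $C_T$, $C_W$, $V_{\min}(T)$ and $V_{\min}(W)$ are positive.
Then $e_{\NS}(n,m)=\mathcal E_{\rm gen}(d_n)+O(\delta_n)$, uniformly for
bounded $d_n$. For $0<\epsilon<1$, the equation
$\mathcal E_{\rm gen}(d)=\epsilon$ has exactly one solution $d_\epsilon$,
and \eqref{eq:main} holds with this value.
\end{theorem}
\begin{proof}
\emph{Converse.} Given $w$, choose $P\in\Pi_W$ with $V(P,W)=w$. Apply
Proposition~\ref{prop:converse} with $P^{\otimes m}$ and $R_{T,n}$. Let
$\lambda$ be the law of the variance $v(x^n)$ of Lemma~\ref{lem:tail} under
$P_X$. It does not depend on $\xi$. Equations~\eqref{eq:iid}
and~\eqref{eq:rescale} and the lemma give
$e_{\NS}(n,m)\ge\sup_\xi\Psi_{\lambda,w}(\xi,d_n)-O(\delta_n)$. Bound the
right side below by the infimum over $\lambda$, and then take the supremum
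over $w$.

\emph{Achievability.} Interpolating between two elements of $\Pi_T$ with
extreme dispersions gives a continuous family $P^{(v)}\in\Pi_T$ with
$V(P^{(v)},T)=v$. For a target word $s$, let $w(s)\in\mathcal V_W$ be its
variance from Lemma~\ref{lem:tail}. Choose $\lambda_s$ attaining
$\inf_\lambda\sup_\xi\Psi_{\lambda,w(s)}(\xi,d_n)$ to within $1/n$, and set
\[
 P_s=\int(P^{(v)})^{\otimes n}\,\lambda_s(dv).
\]
Every component has output law $Q_T^{\otimes n}$. Hence
$G_{T^{\otimes n}}(h\mid P_s)$ is the $\lambda_s$-average of the tails in
\eqref{eq:iid}. Proposition~\ref{prop:direct} with $R=R_{W,m}$ now gives
\[
 e_{\NS}(n,m)\le\max_s\sup_\xi\Psi_{\lambda_s,w(s)}(\xi,d_n)+O(\delta_n)
 \le\mathcal E_{\rm gen}(d_n)+O(\delta_n).
\]

\emph{Inversion.} All variances lie in a compact subset of $(0,\infty)$, so
the following statements are uniform in $\lambda$ and $w$. The functions
$\Psi_{\lambda,w}(\xi,\cdot)$ are nondecreasing with a common Lipschitz
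constant, and $\mathcal E_{\rm gen}$ inherits both properties. The choice
$\xi=d/2$ shows that $\mathcal E_{\rm gen}(d)\to1$ as $d\to\infty$.
Treating $\xi\le d/2$ and $\xi\ge d/2$ separately shows that
$\mathcal E_{\rm gen}(d)\to0$ as $d\to-\infty$. A solution $d_\epsilon$
therefore exists. Inequality~\eqref{eq:slope} holds for all
$\Psi_{\lambda,w}$ with one constant $c$. It survives suprema and infima,
because its right side is a continuous nondecreasing function of
$\Psi_{\lambda,w}(\xi,d')$. Thus $\mathcal E_{\rm gen}$ satisfies
\eqref{eq:crossing}. This gives uniqueness, and \eqref{eq:main} follows as
in Section~\ref{sec:inversion}.
\end{proof}

\section{The uniform tail estimate}
\label{app:tail}
We prove Lemma~\ref{lem:tail}, dropping the subscript $K$. Delete the
outputs that $K$ never produces. The capacity conditions then imply that
$Q$ is strictly positive. For any input law $P$, put $Q_P=\frac12(PK+Q)$
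and
\[
 \theta(P)=\sum_aP(a)D(K_a\|Q_P),\qquad
 \sigma(P)^2=\sum_aP(a)\Var_{B\sim K_a}\log\frac{K(B\mid a)}{Q_P(B)}.
\]
Because $Q_P\ge Q/2$, the log-ratios that occur are bounded uniformly in
$P$. For the same reason $\sigma^2$ is smooth, hence Lipschitz, on the
whole simplex. Let $P^*$ be a point of $\Pi$ closest to $P$, and set
$v(P)=\sigma(P^*)^2=V(P^*,K)$.

\paragraph{A change of variance lowers the mean.}
We claim that there is $\kappa>0$ such that
\begin{equation}
 C-\theta(P)\ge\kappa\bigl(\sigma(P)-\sqrt{v(P)}\bigr)^2
 \qquad\text{for all }P.
 \label{eq:tradeoff}
\end{equation}
Put $\ell(P)=\sum_aP(a)\bigl(C-D(K_a\|Q)\bigr)\in[0,C]$. Expanding the
logarithms gives
\[
 C-I(P,K)=\ell(P)+D(PK\|Q).
\]
Hence $\rho(P)=\ell(P)+\|PK-Q\|$ vanishes exactly on $\Pi$. Fixing the
signs of the coordinates of $PK-Q$ covers the simplex by finitely many
polytopes, on each of which $\rho$ is affine. For a large enough constant
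$L$, the inequality $\|P-P^*\|\le L\rho(P)$ holds at their finitely many
vertices. The distance to $\Pi$ is convex, so the inequality holds
everywhere. Therefore
\[
 \bigl|\sigma(P)-\sqrt{v(P)}\bigr|
 \le\frac{|\sigma(P)^2-\sigma(P^*)^2|}{\sqrt{V_{\min}}}=O\bigl(\rho(P)\bigr).
\]
On the other hand, convexity of $D(K_a\|\cdot)$ gives
$\theta(P)\le\frac12\bigl(I(P,K)+C\bigr)$. By the inequalities of Pinsker
and Cauchy--Schwarz,
\[
 2\bigl(C-\theta(P)\bigr)\ge\ell(P)+D(PK\|Q)
 \ge\frac{\ell(P)^2}{C}+\frac{\|PK-Q\|^2}{2}\ge\frac{\rho(P)^2}{C+2}.
\]
The last two displays prove \eqref{eq:tradeoff}.

\paragraph{The tail bound.}
Words of length $k$ have at most $(k+1)^{|\mathcal A|}$ empirical laws $P$.
Let $R_{K,k}$ be the uniform average of $Q_P^{\otimes k}$ over these laws.
Fix a word $a^k$ with empirical law $P$, put $v(a^k)=v(P)$, and omit the
argument $P$. For independent $B_j\sim K_{a_j}$, the sum
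\[
 J=\sum_{j=1}^k\log\frac{K(B_j\mid a_j)}{Q_P(B_j)}
\]
has mean $k\theta$ and variance $k\sigma^2$. Since
$Q_P^{\otimes k}\le(k+1)^{|\mathcal A|}R_{K,k}$,
\begin{equation}
 G_{K^{\otimes k}}(h\mid a^k,R_{K,k})\le\Pr\{J\ge h-|\mathcal A|\log(k+1)\}.
 \label{eq:domination}
\end{equation}
Put $\tau_u=kC+u\sqrt{kv}+(\log k)/(4\kappa)$. We show that
\begin{equation}
 \Pr\{J\ge\tau_u\}\le\Phi(-u)+O(k^{-1/2})
 \label{eq:quantile}
\end{equation}
uniformly in $P$ and $u\in\mathbb R$.

Suppose first that $u^2\le\log k$. Completing the square and using
\eqref{eq:tradeoff}, we find
\[
 u\sqrt k\,(\sigma-\sqrt v)\le k\kappa(\sigma-\sqrt v)^2+\frac{u^2}{4\kappa}
 \le k(C-\theta)+\frac{\log k}{4\kappa},
\]
that is, $\tau_u\ge k\theta+u\sigma\sqrt k$. If $\sigma\ge\sqrt v/2$, the
Berry--Esseen theorem gives \eqref{eq:quantile}. If $\sigma<\sqrt v/2$,
then \eqref{eq:tradeoff} gives
$\tau_u-k\theta\ge k\kappa V_{\min}/4-\sqrt{kV_{\max}\log k}$, and
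Chebyshev's inequality bounds the probability by $O(1/k)$. The estimate
extends to $u^2>\log k$, because its left side is a probability that is
nonincreasing in $u$, and $\Phi(-\sqrt{\log k})\le k^{-1/2}$.

Finally, choose $u$ so that $\tau_u=h-|\mathcal A|\log(k+1)$. Then
$-u=(kC-h)/\sqrt{kv}+O(\delta_k)$. Since $\Phi$ is Lipschitz,
\eqref{eq:domination} and \eqref{eq:quantile} prove
Lemma~\ref{lem:tail}.\qed

\end{document}
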